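# Square-free determinants by counting lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Ostafe–Shparlinski asymptotic formula for the number of $n\times n$ integer matrices of height at most $H$ with square-free determinant. We sieve by the sublattices of $\mathbb Z^n$ that contain the rows, instead of by the squares that divide the determinant. No exponential sums are needed, and the sieve is never truncated. The proof also improves the power saving from slightly more than $1/2$ to $1$ for $n\ge3$, and to $1-\varepsilon$ for $n=2$.

## 1. Introduction

Let $S_n(H)$ be the number of $n\times n$ integer matrices with entries in $[-H,H]$ whose determinant is not divisible by the square of any prime. Put
$$\mathfrak S_n=\prod_p\prod_{j=2}^{n+1}(1-p^{-j})=\frac1{\zeta(2)\cdots\zeta(n+1)}.$$

### Previous work

Ostafe and Shparlinski [5, Theorem 1.1] proved that
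$$S_n(H)=\mathfrak S_n(2H)^{n^2}+O\big(H^{n^2-\gamma_n}\big),\qquad \gamma_n=\frac12+\frac{n-1}{2(n^3+3n^2-n+1)}.\tag{1}$$
We know of no other proof of (1), and of no better error term.

Their proof counts matrices with $d^2\mid\det A$ in two ranges of $d$. For small $d$, they bound exponential sums over the hypersurface $\det=0$ modulo $p$ and $p^2$, and apply the Koksma–Szüsz inequality. For large $d$, they use Shparlinski's uniform bound [7] for the number of matrices with a given determinant. The local densities come from Brent and McKay [1].

### What is new

**Theorem.** *Let $n\ge2$, and let $0<\theta\le1$ with $\theta<n/2$. For all real $H\ge1$,*
$$S_n(H)=\mathfrak S_n(2H)^{n^2}+O_{n,\theta}\big(H^{n^2-\theta}\big).$$

Since $\gamma_n<1$, the choice $\theta=\gamma_n$ gives (1) for every $n\ge2$. The case $n=1$ of (1) is the classical computation
$$S_1(H)=2\sum_{d\le\sqrt H}\mu(d)\lfloor H/d^2\rfloor=2H/\zeta(2)+O(H^{1/2}).$$

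For $n\ge3$ we may take $\theta=1$. This is best possible for real $H$: on an interval $[m,m+1)$ with $m$ an integer, $S_n(H)$ is constant, while the main term grows by $\gg m^{n^2-1}$.

The proof uses none of the tools listed above. It writes $S_n(H)$ exactly as a weighted sum, over sublattices $\Lambda\subseteq\mathbb Z^n$, of the number of *nonsingular* matrices with rows in $\Lambda$. Nonsingularity makes this number vanish when $\Lambda$ is too sparse for the box. As a result, one volume estimate holds for every $\Lambda$, and the errors form a convergent series. The only prerequisites are the structure of finite abelian groups and the fact that a sublattice of index $q$ has covolume $q$.

The individual techniques are classical. Möbius inversion over subgroups appears in Hall [3]. Katznelson [4] counted singular matrices through the lattices containing their rows. The density computation in Lemma 1 is in the style of Friedman and Washington [2]. The averaging in Lemma 3 is of the kind used for the Minkowski–Hlawka theorem, as in Rogers [6].

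### Notation

From now on $n\ge2$. A *lattice* is a subgroup $\Lambda\subseteq\mathbb Z^n$ of finite index, and $[\Lambda]$ denotes that index. The rows of a nonsingular integer matrix $A$ generate a lattice $\Lambda_A$ of index $|\det A|$.

Lengths are Euclidean. We write $\lambda(\Lambda)$ for the least $\lambda$ such that $\Lambda$ contains $n$ linearly independent vectors of length at most $\lambda$.

The group $\mathrm{GL}_n(\mathbb Z)$ permutes the lattices of index $q$. These all contain $q\mathbb Z^n$, so there are finitely many of them. The divisor function is $\tau$. Implied constants depend only on $n$ and $\theta$.

## 2. The sieve

For a prime $p$, let $\mathcal L_p$ be the finite set of lattices containing $p^2\mathbb Z^n$. Define weights $w_p$ on $\mathcal L_p$, by induction on the index, through
$$\sum_{\Gamma\supseteq\Lambda}w_p(\Gamma)=\begin{cases}1&\text{if }[\Lambda]\le p,\\0&\text{otherwise}\end{cases}\qquad(\Lambda\in\mathcal L_p).\tag{2}$$
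These equations determine $w_p$ uniquely, so $w_p$ is invariant under $\mathrm{GL}_n(\mathbb Z)$. Put
$$b_k(p)=\sum_{\Lambda\in\mathcal L_p,\ [\Lambda]=p^k}|w_p(\Lambda)|.$$
It is immediate that $b_0(p)=1$, that $b_1(p)=0$, and that $b_k(p)=0$ for $k>2n$.

**Lemma 1.** *We have*
$$b_k(p)\le4^kp^{k(n-1)}\qquad\text{and}\qquad\sum_{\Gamma\in\mathcal L_p}\frac{w_p(\Gamma)}{[\Gamma]^n}=\prod_{j=2}^{n+1}(1-p^{-j}).$$

*Proof.* Every lattice has exactly $a=1+p+\dots+p^{n-1}\le2p^{n-1}$ sublattices of relative index $p$, one for each hyperplane of $\mathbb F_p^n$. It therefore has at most $a^m$ sublattices of relative index $p^m$. For $k\ge2$, equation (2) now gives
$$b_k(p)\le\sum_{j<k}b_j(p)\,a^{k-j}.$$
By induction $b_k(p)\le(2a)^k$, which proves the first claim.

For the second claim, choose $n$ vectors independently and uniformly modulo $p^2\mathbb Z^n$. Let $\Lambda\in\mathcal L_p$ be generated by these vectors and $p^2\mathbb Z^n$. A given $\Gamma\in\mathcal L_p$ contains $\Lambda$ with probability $[\Gamma]^{-n}$. Taking expectations in (2), we see that our sum is the probability that $[\Lambda]\le p$.

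If $[\Gamma]\le p$, then $p^2\Gamma\subseteq p^2\mathbb Z^n\subseteq p\Gamma$. Hence $\Lambda=\Gamma$ exactly when the $n$ vectors lie in $\Gamma$ and form a basis of $\Gamma/p\Gamma\cong\mathbb F_p^n$. This has probability $[\Gamma]^{-n}\prod_{j=1}^n(1-p^{-j})$. Summing over $\mathbb Z^n$ and the $a$ lattices of index $p$ gives
$$(1+ap^{-n})\prod_{j=1}^n(1-p^{-j})=\frac{1-p^{-n-1}}{1-p^{-1}}\prod_{j=1}^n(1-p^{-j})=\prod_{j=2}^{n+1}(1-p^{-j}).\qquad\square$$

Now consider the lattices $\Lambda=\bigcap_p\Lambda_p$, where $\Lambda_p\in\mathcal L_p$ and $\Lambda_p=\mathbb Z^n$ for all but finitely many $p$. By the Chinese remainder theorem, $\Lambda$ determines the $\Lambda_p$, and $[\Lambda]=\prod_p[\Lambda_p]$. For these lattices put
$$w(\Lambda)=\prod_pw_p(\Lambda_p),$$
and put $w=0$ on all other lattices. Then $w$ is also invariant under $\mathrm{GL}_n(\mathbb Z)$.

Let $A$ be nonsingular, and write $\mathbb Z^n/\Lambda_A\cong\bigoplus_i\mathbb Z/d_i\mathbb Z$. The lattice $\Lambda_A+p^2\mathbb Z^n$ has index $\prod_i\gcd(d_i,p^2)$, which is at most $p$ exactly when $p^2\nmid\det A$. Apply (2) to this lattice and multiply over all $p$. This gives
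$$\sum_{\Lambda\supseteq\Lambda_A}w(\Lambda)=\mu^2(|\det A|).$$

Let $N(\Lambda)$ be the number of nonsingular matrices whose rows all lie in $\Lambda\cap[-H,H]^n$. Summing the last identity over the nonsingular $A$ with entries in $[-H,H]$, we obtain
$$S_n(H)=\sum_\Lambda w(\Lambda)N(\Lambda).\tag{3}$$
Only finitely many terms are nonzero.

## 3. Two estimates for lattices

**Lemma 2.** *For every lattice $\Lambda$ and every $0<\theta\le1$,*
$$N(\Lambda)=\frac{(2H)^{n^2}}{[\Lambda]^n}\left(1+O\Big(\frac{\lambda(\Lambda)^\theta}{H^\theta}\Big)\right).$$

*Proof.* Write $q=[\Lambda]$, $\lambda=\lambda(\Lambda)$ and $C=[-H,H]^n$. If $\lambda>\sqrt n\,H$, then $C$ does not contain $n$ independent vectors of $\Lambda$. So $N(\Lambda)=0$, and the claim holds because $\lambda/H>1$.

Suppose that $\lambda\le\sqrt n\,H$. Every point of $\mathbb R^n$ is within distance $n\lambda$ of $\Lambda$, as we see by rounding its coordinates with respect to $n$ independent lattice vectors of length at most $\lambda$. Thus the Voronoi cells of $\Lambda$, which tile $\mathbb R^n$ and have volume $q$, lie within distance $n\lambda$ of their centres.

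Let $V$ be any proper subspace of $\mathbb R^n$. The union of the cells with centres in $C\setminus V$ differs from $C$ only within distance $n\lambda$ of $\partial C\cup(V\cap C)$. That region has volume $O(\lambda H^{n-1})$. Hence, uniformly in $V$,
$$\#\big(\Lambda\cap(C\setminus V)\big)=\frac{(2H)^n}{q}\big(1+O(\lambda/H)\big).$$
Choose the $n$ rows one at a time, each outside the span of the earlier ones. Since $\lambda/H\le\sqrt n$, this gives $N(\Lambda)=(2H)^{n^2}q^{-n}(1+O(\lambda/H))$, and also $\lambda/H\ll(\lambda/H)^\theta$. $\square$

The trivial bound $\lambda(\Lambda)\le[\Lambda]$ would lead to the Theorem for $\theta<1/2$. To go further, we show that $\lambda$ is much smaller on average.

**Lemma 3.** *The mean of $\lambda(\Lambda)$ over any $\mathrm{GL}_n(\mathbb Z)$-orbit of lattices of index $q$ is $O(\tau(q)q^{1/n})$.*

*Proof.* Let $\Lambda$ have index $q$. Put $\lambda=\lambda(\Lambda)$, and let $s\le\lambda$ be the length of a shortest nonzero vector of $\Lambda$. Then
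$$s^{n-1}\lambda\ll q.\tag{4}$$
This is a weak form of Minkowski's second theorem, and has the following direct proof. The vectors of $\Lambda$ shorter than $\lambda$ lie in some hyperplane $V$ through $0$. Consider the cylinder
$$\{x+y:\ x\in V,\ |x|\le s/3,\ y\in V^\perp,\ |y|\le\lambda/3\}.$$
If two of its points differ by a vector of $\Lambda$, that vector is shorter than $\lambda$. It therefore lies in $V$, so it is shorter than $s$, so it is zero. Thus the cylinder has volume at most $q$, which proves (4).

By (4), we have $s\le R$ with $R=c_nq^{1/n}$ for a constant $c_n$. Using (4) again,
$$\lambda(\Lambda)\ll q\sum_{v\in\Lambda,\ 0<|v|\le R}|v|^{1-n}.\tag{5}$$

For $v\in\mathbb Z^n$, let $P(v)$ be the proportion of lattices in the orbit that contain $v$. The function $P$ is periodic modulo $q$ and invariant under $\mathrm{GL}_n(\mathbb Z)$. Put $g=\gcd(v_1,\dots,v_n)$ and $e=\gcd(g,q)$. Euclid's algorithm gives
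$$P(v)=P(g,0,\dots,0)=P(g,q,0,\dots,0)=P(e,0,\dots,0),$$
so $P(v)$ depends only on $e$. The number of vectors modulo $q$ with a given $e$ is
$$(q/e)^n\prod_{p\mid q/e}(1-p^{-n})\ge(q/e)^n/\zeta(n).$$
Each lattice of index $q$ contains $q^{n-1}$ vectors modulo $q$, so $\sum_{v\bmod q}P(v)=q^{n-1}$. It follows that $P(v)\le\zeta(n)e^n/q$.

Now average (5) over the orbit and write $v=eu$. Since $\sum_{0<|u|\le T}|u|^{1-n}\ll T$ for all $T>0$, where $u$ runs over $\mathbb Z^n$, the mean of $\lambda$ is
$$\ll\sum_{e\mid q}e^n\sum_{0<|u|\le R/e}|eu|^{1-n}\ll\sum_{e\mid q}e\cdot\frac Re=\tau(q)R.\qquad\square$$

## 4. Proof of the Theorem

Insert Lemma 2 into (3). Provided that the two series converge absolutely, we get
$$\frac{S_n(H)}{(2H)^{n^2}}=\sum_\Lambda\frac{w(\Lambda)}{[\Lambda]^n}+O\left(H^{-\theta}\sum_\Lambda\frac{|w(\Lambda)|\,\lambda(\Lambda)^\theta}{[\Lambda]^n}\right).\tag{6}$$

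The weight $w$ is constant on each orbit. By Lemma 3 and the concavity of $t^\theta$, the mean of $\lambda^\theta$ over an orbit of index $q$ is $O(\tau(q)q^{\theta/n})$. So the second series in (6) is at most a constant times
$$\sum_\Lambda|w(\Lambda)|\,\tau([\Lambda])\,[\Lambda]^{\theta/n-n}=\prod_p\left(1+\sum_{k=1}^{2n}(k+1)\,b_k(p)\,p^{k(\theta/n-n)}\right).\tag{7}$$
Since $b_1(p)=0$, Lemma 1 shows that each factor is $1+O(p^{-2+2\theta/n})$. The product converges because $\theta<n/2$. Hence the error in (6) is $O(H^{-\theta})$.

The first series in (6) is dominated by (7), so it converges absolutely. By Lemma 1 it equals
$$\prod_p\sum_{\Gamma\in\mathcal L_p}\frac{w_p(\Gamma)}{[\Gamma]^n}=\mathfrak S_n.$$
This proves the Theorem, and with it (1). $\square$

## 5. A by-product: the Euler function

Let $\Phi_n(H)$ be the sum of $\varphi(|\det A|)/|\det A|$ over the nonsingular integer matrices with entries in $[-H,H]$. Ostafe and Shparlinski [5] evaluate this sum with error $O(H^{n^2-1+1/(n^3+1)+o(1)})$. The argument above gives, for $n\ge2$,
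$$\Phi_n(H)=\sigma_n(2H)^{n^2}+O(H^{n^2-1}),\qquad\sigma_n=\prod_p\Big(1-\frac1p+\frac1p\prod_{j=1}^n(1-p^{-j})\Big).$$

To see this, replace the right side of (2) by $1$ for $\Lambda=\mathbb Z^n$ and by $1-1/p$ otherwise. Then (3) holds with $\Phi_n$ in place of $S_n$. For $k\ge1$ the recursion in Lemma 1 becomes
$$b_k(p)\le a^k/p+\sum_{1\le j<k}b_j(p)a^{k-j},$$
so $b_k(p)\le(2a)^k/p$. With $\theta=1$, the factors in (7) are therefore $1+O(p^{-2+1/n})$, and the product converges.

Finally, the random lattice in the proof of Lemma 1 equals $\mathbb Z^n$ with probability $\prod_{j=1}^n(1-p^{-j})$. Taking expectations in the modified equation (2) gives the local factor of $\sigma_n$.
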